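\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\DeclareMathOperator\supp{supp}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title{An elementary construction of Wiener-Pitt sets for compact Abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a compact Hausdorff Abelian group, and let $\mu\in M(G)$ have all its non-zero Fourier-Stieltjes coefficients in a positive sequence that decreases fast enough. Ohrysko, Sanders and Wojciechowski proved that if $\mu$ is strongly continuous and $\|\mu\|\leq 1$, then $\mu\ast\mu$ is absolutely continuous, and so $\mu$ has natural spectrum.

We give a short proof of this from first principles. The proof needs no bound on $\|\mu\|$, and it gives natural spectrum without strong continuity. Hence one infinite set is a Wiener-Pitt set for all compact Abelian groups.
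\end{abstract}

\subjclass[2010]{Primary 43A10; Secondary 43A25.}
\keywords{Natural spectrum, Wiener--Pitt phenomenon, almost integer-valued functions.}
\maketitle

\section{Introduction}

Let $G$ be a compact Hausdorff Abelian group. The elements of its dual $\widehat{G}$ are treated as functions on $G$, so $\widehat{G}$ is written multiplicatively. The regular complex Borel measures on $G$ form a Banach algebra $M(G)$ under convolution, and the absolutely continuous ones form a closed ideal $L^1(G)$. A measure $\mu\in M(G)$ is determined by its Fourier-Stieltjes transform
\begin{equation*}
\widehat{\mu}(\gamma)=\int_G\overline{\gamma}\,d\mu\quad\text{for }\gamma\in\widehat{G}.
\end{equation*}

If $\Delta(M(G))$ is the set of non-zero multiplicative linear functionals on $M(G)$, then the spectrum of $\mu$ is
\begin{equation}\label{spec}
\sigma(\mu)=\{\chi(\mu):\chi\in\Delta(M(G))\}.
\end{equation}
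It contains the closure of $\widehat{\mu}(\widehat{G})$, and $\mu$ has \textbf{natural spectrum} \cite{zafran} when it contains nothing else. The existence of measures without natural spectrum is the \textbf{Wiener-Pitt phenomenon}, named after \cite{wp}. A compact $K\subset\mathbb{C}$ is a \textbf{Wiener-Pitt set} for $G$ if the inclusion $\widehat{\mu}(\widehat{G})\subset K$ is enough to force natural spectrum.

Ohrysko and Wojciechowski \cite{ow} found an uncountable Wiener-Pitt set for the circle. The known result for general $G$ concerns \textbf{strongly continuous} measures, those for which $|\mu|$ vanishes on every coset of every closed subgroup of infinite index.

\begin{thm}[{\cite[Theorems 2 and 12]{osw}}]\label{old}
For a suitable function $\delta:(0,1]\rightarrow(0,1]$ the following holds. Let $(a_n)_{n=1}^\infty$ be a sequence in $(0,1]$ with $a_{n+1}\leq a_n\delta(a_n)$ for all $n$, and let $G$ be compact. If $\mu\in M(G)$ is strongly continuous, $\|\mu\|\leq1$ and $\widehat{\mu}(\widehat{G})\subset\{a_n:n\in\mathbb{N}\}\cup\{0\}$, then $\mu\ast\mu\in L^1(G)$ and $\mu$ has natural spectrum.
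\end{thm}

The proof in \cite{osw} uses three substantial results: the quantitative idempotent theorem \cite{gs,sanders}, the Bo\.zejko-Pe{\l}czy\'nski construction \cite{bp}, and a finiteness theorem for strongly continuous measures \cite[Theorem 1.4.1]{gm}. Its main step is carried out on finite groups and then transferred to compact ones. For Boolean groups the same authors have since obtained natural spectrum without strong continuity or the norm bound \cite[Theorem 1.1]{osw2}, using almost-periodicity and other tools from additive combinatorics.

Our aim is a proof of Theorem \ref{old} that needs none of this. Apart from the basic facts about $M(G)$ and annihilators in \cite[Chapters 1 and 2]{rudin}, we use only the Stone-Weierstrass theorem and the geometry of Hilbert space. The argument gives more at no extra cost.

\begin{thm}\label{main}
For a suitable function $\delta:(0,1]\rightarrow(0,1]$ the following holds. Let $(a_n)_{n=1}^\infty$ be a sequence in $(0,1]$ with $a_{n+1}\leq a_n\delta(a_n)$ for all $n$, and let $G$ be compact. Every $\mu\in M(G)$ with $\widehat{\mu}(\widehat{G})\subset\{a_n:n\in\mathbb{N}\}\cup\{0\}$ has natural spectrum. If $\mu$ is also strongly continuous, then $\mu\ast\mu\in L^1(G)$.
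\end{thm}

As in \cite{osw}, the heart of the matter is that rounding an almost integer-valued transform hardly increases the norm (Theorem \ref{round}). M\'ela \cite{mela} showed that the rounded function is a transform, but it is the bound on its norm that is needed here. In \S\ref{sec.few} we prove this bound when the rounded function lives on few cosets of its group of periods. In \S\ref{sec.general} we show that in all other cases there is an average $\psi$ of characters for which
\begin{equation}\label{idea}
\mu=|\psi|^2\mu+(1-|\psi|^2)\mu
\end{equation}
splits $\mu$ into two measures of smaller norm, both with almost integer-valued transforms. The two norms add up to $\|\mu\|$, so an induction completes the proof.

Several of the ideas have earlier sources. The closest is the work of Beke, Goh, Hatami, Jaffe and Naylor \cite{bghjn} on Schur multipliers, which builds on \cite{gh}. Lemma \ref{mean} is a variant of \cite[Proposition 5.3]{bghjn}, and the norm estimates in Lemma \ref{split} parallel \cite[Claim 5.2]{bghjn}. The division into few and many cosets of the period group appears in Carenini's proof of the quantitative idempotent theorem, described in \cite[\S4]{bghjn}. Those arguments use a single average, and control the squares of the norms of the two pieces but not their sum. A weight of the form $|\psi|^2$ was used to make norms add by Green and Sanders \cite{gs}, whose $\psi$ comes from a Bourgain system. An induction on both pieces, and a polynomial in $\mu$ to dispense with the bound on $\|\mu\|$, are used for Boolean groups in \cite{osw2}. Lowering the norm by passing to limits of translates of $\widehat{\mu}$ goes back at least to It\^o and Amemiya \cite{ia}.

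What we add is that the Hilbert space lemma can be applied twice, which gives (\ref{idea}) on any compact group; that polynomial approximation settles the case of few cosets; and that the same induction yields the finiteness needed for strongly continuous measures. We do not estimate $\delta$, and so do not recover the explicit rates known for torsion-free duals \cite[Theorem 5]{osw} and for Boolean groups \cite{osw2}.

\section{The case of few cosets}\label{sec.few}

Call $\mu\in M(G)$ \textbf{$\eta$-integral} if $\widehat{\mu}$ is real and each of its values is within $\eta$ of an integer. When $\eta\leq\frac14$ we let $F_\mu(\gamma)$ be the integer nearest to $\widehat{\mu}(\gamma)$, and we let
\begin{equation*}
\Lambda_\mu:=\{\lambda\in\widehat{G}:F_\mu(\gamma\lambda)=F_\mu(\gamma)\text{ for all }\gamma\in\widehat{G}\}
\end{equation*}
be the group of periods of $F_\mu$. The support of $F_\mu$ is a union of cosets of $\Lambda_\mu$, and we write $k(\mu)\in\{0,1,\dots,\infty\}$ for the number of these cosets.

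For a trigonometric polynomial $P$, let $\|P\|_A$ be the sum of the moduli of its coefficients. This norm is submultiplicative and dominates $\|P\|_\infty$.

\begin{lem}\label{few}
Given $M,N\geq1$ and $\varepsilon\in(0,1]$ there is $\eta\in(0,\frac14]$ with the following property. If $G$ is compact and $\mu\in M(G)$ is $\eta$-integral with $\|\mu\|\leq M$ and $k(\mu)\leq N$, then
\begin{enumerate}
\item[(a)] $F_\mu=\widehat{\nu}$ for some $\nu\in M(G)$ with $\|\nu\|\leq\|\mu\|+\varepsilon$;
\item[(b)] if $\mu$ is strongly continuous, then $F_\mu$ has finite support.
\end{enumerate}
\end{lem}

\begin{proof}
Put $R:=N(M+1)$. Approximating $\overline{z}/(|z|+\varepsilon/4)$ by the Stone-Weierstrass theorem, we find a polynomial $q(z)=\sum_{r,s}c_{rs}z^r\overline{z}^s$ such that
\begin{equation*}
|q(z)|\leq1\quad\text{and}\quad\big|zq(z)-|z|\big|\leq\varepsilon/2\quad\text{whenever }|z|\leq R.
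\end{equation*}
Let $C:=\sum_{r,s}|c_{rs}|R^{r+s}$ and $\eta:=\min\{\frac14,\frac{\varepsilon}{2C}\}$.

We may assume that $F_\mu\not\equiv0$. Let $\gamma_1,\dots,\gamma_k$ represent the cosets of $\Lambda_\mu$ in $\supp F_\mu$. Let $H\leq G$ be the annihilator of $\Lambda_\mu$, and $m_H$ its Haar probability measure, so that $\widehat{m_H}=1_{\Lambda_\mu}$. Then
\begin{equation*}
P:=\sum_{j=1}^kF_\mu(\gamma_j)\gamma_j\quad\text{and}\quad\nu:=Pm_H
\end{equation*}
satisfy $\|P\|_A\leq R$ and $\widehat{\nu}=F_\mu$. The trigonometric polynomial $\phi:=q(P)$ has $\|\phi\|_\infty\leq1$ and $\|\phi\|_A\leq C$. Since $\|\widehat{\nu}-\widehat{\mu}\|_\infty\leq\eta$,
\begin{equation*}
\|\nu\|=\int|P|\,dm_H\leq\left|\int\phi\,d\nu\right|+\frac{\varepsilon}{2}\leq\left|\int\phi\,d\mu\right|+C\eta+\frac{\varepsilon}{2}\leq\|\mu\|+\varepsilon,
\end{equation*}
which is (a).

For (b) we use the averaging behind Wiener's lemma. Let $K\subset G\setminus H$ be compact. There is a finite set $E\subset\Lambda_\mu$, containing $1$, such that at each point of $K$ some member of $E$ differs from $1$. The mean $u$ of $E$ then has $|u|\leq1$ on $G$ and $|u|<1$ on $K$. Each power $u^n$ is a convex combination of elements of $\Lambda_\mu$, so $\int u^n\overline{\gamma_1}\,d\mu$ is within $\eta$ of the non-zero integer $F_\mu(\gamma_1)$. Letting $n\rightarrow\infty$ gives $|\mu|(G\setminus K)\geq\frac12$, and hence $|\mu|(H)\geq\frac12$ by regularity. If $\mu$ is strongly continuous, $H$ must have finite index. Then $\Lambda_\mu$, which is the dual of $G/H$, is finite, and so is $\supp F_\mu$.
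\end{proof}

\section{The general case}\label{sec.general}

We now remove the restriction on $k(\mu)$, and then deduce Theorem \ref{main}. Part (a) below was proved for finitely supported $F_\mu$ in \cite[Theorem 6]{osw}, and for Boolean groups in \cite[Theorem 2.2]{osw2}.

\begin{thm}\label{round}
Given $M\geq1$ and $\varepsilon\in(0,1]$ there is $\eta(M,\varepsilon)\in(0,\frac14]$ with the following property. If $G$ is compact and $\mu\in M(G)$ is $\eta(M,\varepsilon)$-integral with $\|\mu\|\leq M$, then
\begin{enumerate}
\item[(a)] $F_\mu=\widehat{\nu}$ for some $\nu\in M(G)$ with $\|\nu\|\leq\|\mu\|+\varepsilon$;
\item[(b)] if $\mu$ is strongly continuous, then $F_\mu$ has finite support.
\end{enumerate}
\end{thm}

\subsection*{Averages in Hilbert space}
Any large family of vectors has a subfamily whose mean is close, in each given direction, to one of its members. We write $v_T$ for the mean of $(v_i)_{i\in T}$.

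\begin{lem}\label{mean}
Let $\tau\in(0,1]$, and let $(v_i)_{i\in X}$ be a finite family in the unit ball of a Hilbert space with $|X|\geq2(3/\tau)^{1/\tau^2}$. Then there is $T\subset X$ with $|T|\geq2$ such that for every $u$ in the unit ball, some $i\in T$ has $|\operatorname{Re}\langle v_T-v_i,u\rangle|\leq\tau$.
\end{lem}

\begin{proof}
Suppose that the last property fails for a non-empty set $T$ and a vector $u$. The numbers $t_i:=\operatorname{Re}\langle v_T-v_i,u\rangle$, for $i\in T$, sum to zero and satisfy $\tau<|t_i|\leq2$. So the two sets $T_\pm:=\{i\in T:\pm t_i>0\}$ partition $T$ and satisfy $2|T_\pm|\geq\tau|T_\mp|$, whence $|T_\pm|\geq\tau|T|/3$. Testing against $u$ shows that $\|v_T-v_{T_\pm}\|>\tau$. Therefore
\begin{equation*}
\sum_{\pm}\frac{|T_\pm|}{|T|}\|v_{T_\pm}\|^2=\|v_T\|^2+\sum_{\pm}\frac{|T_\pm|}{|T|}\|v_T-v_{T_\pm}\|^2>\|v_T\|^2+\tau^2,
\end{equation*}
and replacing $T$ by one of $T_\pm$ raises $\|v_T\|^2$ by more than $\tau^2$. Start with $T=X$ and repeat this for as long as possible. Since $\|v_T\|\leq1$ there are at most $1/\tau^2$ steps, and the final set has $|T|\geq(\tau/3)^{1/\tau^2}|X|\geq2$.
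\end{proof}

\subsection*{Splitting a measure}
The next lemma deals with the measures that Lemma \ref{few} leaves out.

\begin{lem}\label{split}
Given $M\geq1$ and $\eta\in(0,\frac14]$ there is $N\geq 1$ with the following property. If $G$ is compact and $\mu\in M(G)$ is $\eta$-integral with $\|\mu\|\leq M$ and $k(\mu)>N$, then $\mu=\mu_1+\mu_2$, where $|\mu|=|\mu_1|+|\mu_2|$ and each $\mu_i$ is $4\eta$-integral with $\|\mu_i\|\geq1/(16M)$.
\end{lem}

\begin{proof}
Put $\tau:=\eta/M$ and $N:=4(3/\tau)^{1/\tau^2}$. Replacing $\mu$ by $-\mu$ if necessary, we can choose a finite set $X$ of at least $N/2$ characters, in distinct cosets of $\Lambda_\mu$, on which $F_\mu\geq1$. Write $\mu=\|\mu\|\omega\rho$, where $\rho$ is a probability measure and $|\omega|=1$. Apply Lemma \ref{mean} to $X$ in $L^2(\rho)$ to get $T\subset X$, and set
\begin{equation*}
\psi:=\frac{1}{|T|}\sum_{\lambda\in T}\lambda,\qquad\mu_1:=|\psi|^2\mu,\qquad\mu_2:=(1-|\psi|^2)\mu.
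\end{equation*}
As $|\psi|\leq1$, we have $|\mu|=|\mu_1|+|\mu_2|$.

Because $\widehat{\mu}$ is real, every real linear combination of characters has a real integral against $\mu$. In particular $\widehat{\mu_1}$ and $\widehat{\mu_2}$ are real, as are the two integrals in the next display. Fix $\gamma\in\widehat{G}$. Use the property of $T$ with $u=\psi\gamma\overline{\omega}$ to choose $\lambda\in T$, and then with $u=\lambda\overline{\gamma}\omega$ to choose $\lambda'\in T$. This gives
\begin{equation*}
\left|\int(\psi-\lambda)\,\overline{\psi}\,\overline{\gamma}\,d\mu\right|\leq\eta\quad\text{and}\quad\left|\int\lambda\,(\overline{\psi}-\overline{\lambda'})\,\overline{\gamma}\,d\mu\right|\leq\eta.
\end{equation*}
The sum of these two integrals is $\widehat{\mu_1}(\gamma)-\widehat{\mu}(\gamma\overline{\lambda}\lambda')$. Hence $\mu_1$ is $3\eta$-integral, and $\mu_2=\mu-\mu_1$ is $4\eta$-integral.

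It remains to bound the norms from below. Since $\widehat{\mu}\geq\frac12$ on $T$, the Cauchy-Schwarz inequality gives
\begin{equation*}
\frac14\leq\left|\int\overline{\psi}\,d\mu\right|^2\leq M\int|\psi|^2\,d|\mu|=M\|\mu_1\|.
\end{equation*}
Distinct $\lambda,\lambda'\in T$ lie in distinct cosets of $\Lambda_\mu$, so $F_\mu(\gamma\lambda)\neq F_\mu(\gamma\lambda')$ for some $\gamma$. For this $\gamma$,
\begin{equation*}
\frac14\leq|\widehat{\mu}(\gamma\lambda)-\widehat{\mu}(\gamma\lambda')|^2\leq M\int|\lambda-\lambda'|^2\,d|\mu|.
\end{equation*}
Integrating the identity $1-|\psi|^2=\frac{1}{2|T|^2}\sum_{\lambda,\lambda'\in T}|\lambda-\lambda'|^2$ against $|\mu|$, we conclude that
\begin{equation*}
\|\mu_2\|\geq\frac{|T|(|T|-1)}{2|T|^2}\cdot\frac{1}{4M}\geq\frac{1}{16M}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{round}]
Fix $M$. We show by induction on $j\geq0$ that for every $\varepsilon\in(0,1]$ there is $\eta_j(\varepsilon)\in(0,\frac14]$ such that (a) and (b) hold for all $\eta_j(\varepsilon)$-integral $\mu$ with $\|\mu\|\leq\min\{M,j/(16M)\}$. The theorem is the case $j=\lceil16M^2\rceil$, and the case $j=0$ is trivial.

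Assume the claim for $j$. Let $N$ be given by Lemma \ref{split} for $M$ and $\eta':=\frac14\eta_j(\varepsilon/2)$. Let $\eta''$ be given by Lemma \ref{few} for $M$, $N$ and $\varepsilon$, and put $\eta_{j+1}(\varepsilon):=\min\{\eta',\eta''\}$. Take an $\eta_{j+1}(\varepsilon)$-integral $\mu$ with $\|\mu\|\leq\min\{M,(j+1)/(16M)\}$.

If $k(\mu)\leq N$, then Lemma \ref{few} gives (a) and (b). Otherwise Lemma \ref{split} gives $\mu=\mu_1+\mu_2$, where each $\mu_i$ is $\eta_j(\varepsilon/2)$-integral with $\|\mu_i\|\leq\|\mu\|-1/(16M)$. By induction $F_{\mu_i}=\widehat{\nu_i}$ with $\|\nu_i\|\leq\|\mu_i\|+\varepsilon/2$. The function $F_\mu-F_{\mu_1}-F_{\mu_2}$ is integer-valued and has modulus at most $\frac34$, so it vanishes. As $\|\mu_1\|+\|\mu_2\|=\|\mu\|$, we get (a) with $\nu:=\nu_1+\nu_2$. If $\mu$ is strongly continuous then so is each $\mu_i$, since $|\mu_i|\leq|\mu|$. By induction each $F_{\mu_i}$ then has finite support, which gives (b).
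\end{proof}

\subsection*{The level sets}
To finish we apply Theorem \ref{round} to polynomials in $\mu$ that almost pick out the sets $\{\widehat{\mu}\geq a_n\}$.

\begin{proof}[Proof of Theorem \ref{main}]
With $\eta$ as in Theorem \ref{round}, take
\begin{equation*}
\delta(x):=\tfrac12\min\{x^3,\eta(x^{-3/2},1)\}.
\end{equation*}
Then $a_{n+1}\leq a_n^4/2$. It follows that $a_{n+1}\leq a_n/2$, that $a_n\leq2^{-4^{n-2}}$ for $n\geq2$, and that $a_n\leq\prod_{k<n}a_k^3$. Put
\begin{equation*}
S_n:=\{\gamma\in\widehat{G}:\widehat{\mu}(\gamma)\geq a_n\}\quad\text{and}\quad p_n(z):=1-\prod_{k=1}^n\left(1-\frac{z}{a_k}\right).
\end{equation*}
The transform of $p_n(\mu)\in M(G)$ equals $1$ on $S_n$. Off $S_n$ it lies between $0$ and
\begin{equation*}
\sum_{k=1}^n\frac{a_{n+1}}{a_k}\leq2\delta(a_n)\leq\eta(a_n^{-3/2},1).
\end{equation*}
Moreover there is $m$, depending on $\|\mu\|$, such that for all $n\geq m$,
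\begin{equation*}
\|p_n(\mu)\|\leq\prod_{k=1}^n\left(1+\frac{\|\mu\|}{a_k}\right)\leq(1+\|\mu\|)^na_n^{-4/3}\leq a_n^{-3/2}.
\end{equation*}
For these $n$, Theorem \ref{round}(a) supplies $\theta_n\in M(G)$ with $\widehat{\theta_n}=1_{S_n}$ and $\|\theta_n\|\leq2a_n^{-3/2}$. Consequently
\begin{equation}\label{series}
\mu\ast\mu=\mu\ast\mu\ast\theta_m+\sum_{n>m}a_n^2(\theta_n-\theta_{n-1}).
\end{equation}
Indeed, the series converges in $M(G)$ because its $n$th term has norm at most $4a_n^{1/2}$, and the two sides have the same transform.

Suppose that $\mu$ is strongly continuous. Since $p_n(0)=0$ we have $p_n(\mu)=\mu\ast\kappa$ for some $\kappa\in M(G)$. This measure is also strongly continuous, because for closed $H\leq G$ of infinite index
\begin{equation*}
|\mu\ast\kappa|(x+H)\leq\int|\mu|(x-y+H)\,d|\kappa|(y)=0.
\end{equation*}
By Theorem \ref{round}(b) the sets $S_n$ are finite for $n\geq m$. Thus each $\theta_n$ lies in the closed ideal $L^1(G)$, and by (\ref{series}) so does $\mu\ast\mu$.

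Finally, drop the assumption of strong continuity and let $\chi\in\Delta(M(G))$. Suppose that $\chi(\theta_n)\neq0$ for some $n\geq m$. With $q(z):=\prod_{a\in\widehat{\mu}(S_n)}(z-a)$ we have $q(\mu)\ast\theta_n=0$, so $q(\chi(\mu))=0$ and $\chi(\mu)\in\widehat{\mu}(\widehat{G})$. If instead $\chi(\theta_n)=0$ for all $n\geq m$, then $\chi(\mu)=0$ by (\ref{series}). In this case no $\theta_n$ is the identity of $M(G)$, so no $S_n$ is the whole of $\widehat{G}$, and $0$ lies in the closure of $\widehat{\mu}(\widehat{G})$. By (\ref{spec}), $\mu$ has natural spectrum.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bghjn}
C.~Beke, M.~K. Goh, H.~Hatami, S.~Jaffe and D.~Naylor, \emph{A characterization of idempotent Schur multipliers}, arXiv:2607.14316 (2026).

\bibitem{bp}
M.~Bo\.zejko and A.~Pe{\l}czy\'nski, \emph{An analogue in commutative harmonic analysis of the uniform bounded approximation property of Banach space}, S\'eminaire d'Analyse Fonctionnelle (1978--1979), Exp.~9, \'Ecole Polytechnique, Palaiseau.

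\bibitem{gh}
M.~K. Goh and H.~Hatami, \emph{Block complexity and idempotent Schur multipliers}, arXiv:2506.21752 (2025).

\bibitem{gm}
C.~C. Graham and O.~C. McGehee, \emph{Essays in Commutative Harmonic Analysis}, Springer, 1979.

\bibitem{gs}
B.~Green and T.~Sanders, \emph{A quantitative version of the idempotent theorem in harmonic analysis}, Ann. of Math. (2) \textbf{168} (2008), 1025--1054.

\bibitem{ia}
T.~It\^o and I.~Amemiya, \emph{A simple proof of the theorem of P.~J. Cohen}, Bull. Amer. Math. Soc. \textbf{70} (1964), 774--776.

\bibitem{mela}
J.-F. M\'ela, \emph{Mesures $\varepsilon$-idempotentes de norme born\'ee}, Studia Math. \textbf{72} (1982), 131--149.

\bibitem{osw}
P.~Ohrysko, T.~Sanders and M.~Wojciechowski, \emph{Wiener-Pitt sets for compact Abelian groups}, J. Fourier Anal. Appl. \textbf{32} (2026), no.~2, Article 30. Theorem numbers refer to arXiv:2510.24578.

\bibitem{osw2}
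P.~Ohrysko, T.~Sanders and M.~Wojciechowski, \emph{Wiener-Pitt sets for compact Boolean groups}, arXiv:2612.03824 (2026).

\bibitem{ow}
P.~Ohrysko and M.~Wojciechowski, \emph{On the relationships between Fourier-Stieltjes coefficients and spectra of measures}, Studia Math. \textbf{221} (2014), 117--140.

\bibitem{rudin}
W.~Rudin, \emph{Fourier Analysis on Groups}, Interscience, 1962.

\bibitem{sanders}
T.~Sanders, \emph{Bounds in Cohen's idempotent theorem}, J. Fourier Anal. Appl. \textbf{26} (2020); arXiv:1610.07092.

\bibitem{wp}
N.~Wiener and H.~R. Pitt, \emph{On absolutely convergent Fourier-Stieltjes transforms}, Duke Math. J. \textbf{4} (1938), 420--436.

\bibitem{zafran}
M.~Zafran, \emph{On the spectra of multipliers}, Pacific J. Math. \textbf{47} (1973), 609--626.

\end{thebibliography}

\end{document}
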